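\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Fans, shellings and oriented matroids of arbitrary hyperbolic slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the poset of strata of a slice of univariate hyperbolic polynomials, with no genericity assumption. We show that its dual is the face poset of a shellable complete fan with explicit rays, and in particular a combinatorial sphere. We then show that the poset is the face lattice of an oriented matroid, so it is itself shellable. Finally, we construct a slice whose dual is not a polytope complex in any Euclidean space. This decides both parts of a conjecture of Lien and Schabert.
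\end{abstract}

\maketitle

A monic real polynomial is \textbf{hyperbolic} if all of its roots are real. Prescribing the first $s$ coefficients of such a polynomial of degree $n$ gives a \textbf{hyperbolic slice}. The slice is stratified by the ordered multiplicities of the roots, and the strata form a \textbf{hyperbolic poset}. This article is about how close such a poset is to the face lattice of a polytope.

In terms of the roots, a hyperbolic slice is the part of a Vandermonde variety that lies in a Weyl chamber. The topology of these sets was studied by Arnold \cite{Arn}, Givental \cite{Giv} and Kostov \cite{Kos}, and more recently by Basu and Riener \cite{BR}. Lien \cite{Lie} proved that hyperbolic posets are graded, atomic and coatomic lattices. Lien and Schabert \cite[Theorem 3.6 and Corollary 3.7]{LS} then proved that the dual poset of a \textit{generic} slice is a shellable simplicial complex and a combinatorial sphere. For an arbitrary slice, they conjectured that the dual is a polytope complex and hence a combinatorial sphere \cite[Conjecture 3.14]{LS}. This is a weak form of their conjecture that hyperbolic posets are polytopal \cite[Conjecture 2.6]{LS}.

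We remove the genericity assumption from their theorem and strengthen its conclusion. In Theorem \ref{thm:fan} we show that the dual of every hyperbolic poset is the face poset of a complete fan in $\R^{n-s}$, whose rays are taken from a list that depends only on $n$ and $s$. In Theorem \ref{thm:shell} we show that this fan is shellable. In Theorem \ref{thm:om} we show that every hyperbolic poset is the face lattice of an acyclic oriented matroid. In other words, the polytopality conjecture holds once hyperplanes are replaced by pseudohyperplanes. It follows that the poset itself is shellable, as well as its dual (Corollary \ref{cor:primal}). The fan and the oriented matroid are new for generic slices too.

Thus the sphere predicted by Lien and Schabert always exists, and each of its cells is a convex polytope. However, the cells cannot always be realized simultaneously. In Theorem \ref{thm:counter} we give a slice whose dual is not a polytope complex in any $\R^m$. This is much stronger than failing to be polytopal, and it cannot happen for a generic slice.

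Several of our ideas have precursors. The count of sign changes in Lemma \ref{lem:sign} is a classical argument from the theory of Chebyshev systems \cite{KS}. Cyclic polytopes were related to the image of the Vandermonde map in \cite{ABDR}, whereas we are concerned with its fibres. Triangulations of cyclic polytopes are shellable by Rambau \cite{Ram} and are induced by oriented matroids by Rambau and Santos \cite{RS}. Theorems \ref{thm:shell} and \ref{thm:om} are analogues on the Gale dual side. The use of a generic vector to sort the walls of a fan is familiar from the work of Kleinschmidt and Onn \cite{KO}.

We end with two open questions.

\section{Preliminaries}

\subsection{Fans, shellings and spheres}

\begin{definition}
A \textbf{polytope complex} is a finite family of convex polytopes in some $\R^m$ that is closed under taking faces, and in which any two members meet in a common face. A \textbf{fan} is a finite family of pointed polyhedral cones in $\R^d$ with the same two properties. It is \textbf{complete} if its cones cover $\R^d$.
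\end{definition}

In a complete fan, every cone is an intersection of $d$-dimensional cones, and every $(d-1)$-dimensional cone lies in exactly two of them. We call a regular cell complex a \textbf{combinatorial sphere} if its barycentric subdivision and the boundary of a simplex have isomorphic simplicial subdivisions. A complete fan cuts out a combinatorial $(d-1)$-sphere on the unit sphere, because any two complete fans have a common simplicial refinement.

Our cones need not be simplicial, so we use the recursive notion of shelling from \cite[Definition 8.1]{Zie}. We write $\partial C$ for the fan of proper faces of a cone $C$.

\begin{definition}
Suppose that all maximal cones of a fan have dimension $d$. An ordering $C_1,\dots,C_k$ of them is a \textbf{shelling} if $d=1$, or if
\begin{enumerate}
\item $\partial C_1$ has a shelling and
\item for $j\geq2$, the set $C_j\cap(C_1\cup\dots\cup C_{j-1})$ is the union of a nonempty initial segment of a shelling of $\partial C_j$.
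\end{enumerate}
\end{definition}

A facet of a $d$-dimensional cone $C\subset\R^d$ is \textbf{visible} from $w\in\R^d$ if its linear span strictly separates $w$ from the interior of $C$.

\begin{lemma}\label{lem:BM}
Let $C\subset\R^d$ be a pointed cone of dimension $d\geq2$, and suppose that $w$ is not in the span of any facet. Then $\partial C$ has a shelling in which the facets visible from $w$ come first.
\end{lemma}

\begin{proof}
This is the theorem of Bruggesser and Mani \cite{BM}, see \cite[Theorem 8.12]{Zie}, applied to a cross-section of $C$. If $w\in C$ or $-w\in C$, then none or all of the facets are visible and any shelling will do. Otherwise $C+\R_{\geq0}w$ is pointed, and we take the cross-section in a hyperplane through $w$.
\end{proof}

\subsection{Oriented matroids and sign changes}

We follow \cite{OM} for oriented matroids, and use the following basic facts freely. Vectors are orthogonal to covectors, and every vector is a conformal composition of circuits. Contracting an element restricts the vectors, deleting it restricts the covectors, and duality exchanges vectors and covectors.

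\begin{definition}
An oriented matroid is \textbf{acyclic} if $(+,\dots,+)$ is a covector. Its \textbf{face lattice} is then the set of nonnegative covectors, ordered by inclusion of supports.
\end{definition}

This is the Edmonds--Mandel face lattice, and its dual is the Las Vergnas face lattice. For a realizable oriented matroid, both are face lattices of polytopes. We will construct oriented matroids with the following criterion of Las Vergnas, see \cite[Theorem 7.1.8]{OM}.

\begin{theorem}\label{thm:LV}
Let $\sigma$ be a map from the cocircuits of an oriented matroid $\cA$ to $\{+,-,0\}$ with $\sigma(-Y)=-\sigma(Y)$. Then $\cA$ has a single-element extension in which every $(Y,\sigma(Y))$ is a cocircuit if and only if the same holds for the induced map on every minor of rank two with three elements.
\end{theorem}

\begin{definition}
A vector $u\in\R^N$ is \textbf{$s$-alternating} if there are indices $i_1<\dots<i_s$ such that the numbers $(-1)^ku_{i_k}$ are all positive or all negative. It is \textbf{weakly $s$-alternating} if there are indices for which they are all nonnegative or all nonpositive.
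\end{definition}

The weakly $s$-alternating vectors form a closed set. The values of a nonzero polynomial of degree at most $s-2$ at increasing points are never weakly $s$-alternating.

\begin{proposition}\label{prop:TP}
There are invertible $N\times N$ matrices $B$, arbitrarily close to the identity, with the following property: if $u\neq0$ and $Bu$ is weakly $s$-alternating, then $u$ is $s$-alternating.
\end{proposition}

\begin{proof}
This is the variation diminishing property of matrices whose minors are all positive, see \cite[Chapter V]{GK} or \cite[Chapter 3]{Pin}. For $0<q<1$, the matrix $(q^{(i-j)^2})_{i,j}$ is such a matrix, being a rescaled generalized Vandermonde matrix. It tends to the identity as $q\to0$.
\end{proof}

\section{Hyperbolic slices and fans}

We first describe the strata in terms of the gaps between consecutive roots. Then we compare the gaps of two polynomials in the same slice, and use the result to build the fan.

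\subsection{Strata and closed gaps}

Let $F=T^n+F_1T^{n-1}+\dots+F_n$ be hyperbolic. As in \cite{LS}, the \textbf{hyperbolic slice} $\cH_s(F)$ is the set of hyperbolic polynomials $H=T^n+H_1T^{n-1}+\dots+H_n$ with $H_i=F_i$ for all $i\in[s]$. For $s\leq1$ the poset of strata is that of a simplex \cite{Lie}. So we assume throughout that $s\geq2$ and that the slice is not a single point, and we put
\[d:=n-s\qquad\text{and}\qquad N:=n-1.\]
From now on, ``alternating'' means $s$-alternating. Note that an alternating vector in $\R^N$ has at most $d-1$ zero entries.

\begin{definition}
Let $H$ have the roots $x_1\leq\dots\leq x_n$. Its \textbf{gap vector} is $y(H):=(x_{i+1}-x_i)_{i\in[N]}$, and $Z(H):=\{i\mid y_i(H)=0\}$ is its set of \textbf{closed gaps}. The \textbf{stratum} of $Z\subseteq[N]$ is
\[S_Z:=\{H\in\cH_s(F)\mid Z\subseteq Z(H)\}.\]
The strata, ordered by inclusion, form the \textbf{hyperbolic poset} $\cL_s(F)$. The nonempty strata, ordered by reverse inclusion, form the \textbf{boundary complex} $\partial(\cL^\Delta_s(F))$ of the dual poset.
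\end{definition}

These are the strata of \cite{LS}, where $Z$ is recorded as a composition of $n$ with $n-|Z|$ parts. The slice is \textbf{generic} if all its polynomials have at least $s$ distinct roots, that is, at most $d$ closed gaps. The \textbf{relative interior} of a stratum of dimension $k$ is the set of points that have a neighbourhood homeomorphic to an open subset of $\R^k$.

\begin{proposition}\label{prop:known}
Every nonempty stratum is compact and contractible. If $S_Z$ contains a polynomial with at most $d$ closed gaps, then it has dimension $d-|Z|$, and its relative interior is the nonempty set $\{H\in\cH_s(F)\mid Z(H)=Z\}$. Otherwise $S_Z$ has at most one point.
\end{proposition}

\begin{proof}
This is due to Kostov \cite{Kos} and Lien \cite{Lie}, see Lemma 2.7 and Proposition 2.9 in \cite{LS}.
\end{proof}

We will work with the family
\[\cZ:=\{Z(H)\mid H\in\cH_s(F)\}.\]
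By Proposition \ref{prop:known}, we have $Z\in\cZ$ whenever $S_Z$ has more than one point. Hence $\cZ$ contains $\emptyset$ and is closed under intersections. A stratum consisting of a single polynomial $H$ equals $S_{Z(H)}$. Therefore $Z\mapsto S_Z$ is an isomorphism from $(\cZ,\subseteq)$ to $\partial(\cL_s^\Delta(F))$.

\begin{lemma}\label{lem:sign}
Let $H$ and $H'$ be distinct polynomials in $\cH_s(F)$.
\begin{enumerate}
\item The vector $y(H)-y(H')$ is alternating. In particular, $H$ and $H'$ have at most $d-1$ closed gaps in common.
\item If they have $d-1$ closed gaps in common, then $H'_{s+1}-H_{s+1}$ is nonzero and has the sign of the last nonzero entry of $y(H)-y(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the increasing vectors of roots and let $u=x-x'$. Split the sequence of nonzero entries of $u$ into maximal runs of equal sign. Say that there are $m+1$ runs and that the last one has sign $\eta$.

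For $u_i\neq0$, let $I_i$ be the open interval between $x_i$ and $x_i'$. If $i<j$ and $u_i>0>u_j$, then $x_i'<x_i\leq x_j<x_j'$, so $I_i$ lies to the left of $I_j$. The same holds if $u_i<0<u_j$. Thus there are numbers $\theta_1<\dots<\theta_m$ that separate the intervals of consecutive runs. Let $Q$ be a polynomial with derivative $\prod_k(T-\theta_k)$. This derivative has the sign $\eta\sgn(u_i)$ on $I_i$, so
\[\eta\sum_{i=1}^n\big(Q(x_i)-Q(x_i')\big)>0.\]
The first $s$ power sums of $x$ and $x'$ agree and $\deg Q=m+1$. Hence $m\geq s$. Moreover, if $m=s$, then $\sum_ix_i^{s+1}-\sum_i(x_i')^{s+1}$ has sign $\eta$. By Newton's identities, this difference equals $(s+1)(H'_{s+1}-H_{s+1})$.

Now choose indices $i_0<\dots<i_m$, one from each run. The entries of $y(H)-y(H')$ with index in $[i_{k-1},i_k)$ add up to $u_{i_k}-u_{i_{k-1}}$, so one of them has the sign of $u_{i_k}$. This gives $m\geq s$ entries of alternating signs, the last of which has sign $\eta$, and (1) follows. In case (2) there are at most $N-(d-1)=s$ nonzero entries. So $m=s$ and we have found all of them.
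\end{proof}

\subsection{The dual fan}

For $Z\subseteq[N]$, we write $\R^Z$ for the vectors in $\R^N$ that vanish outside $Z$, and we put $\pi_Z:=\prod_{j\in Z}(T-j)$.

\begin{definition}
Let $V$ be the $d\times N$ matrix with the columns
\[v_i:=(-1)^{N-i}(1,i,\dots,i^{d-1}),\qquad i\in[N].\]
We denote by $C_Z$ the cone generated by the $v_i$ with $i\in Z$.
\end{definition}

Any $d$ columns of $V$ are linearly independent. The difference operator of order $N-1$ annihilates the polynomials of degree at most $N-2$. Comparing dimensions, we get
\begin{equation}\label{eq:ker}
\ker V=\Big\{\big(\tbinom{N-1}{i-1}\pi(i)\big)_{i\in[N]}\ \Big|\ \pi\in\R[T],\ \deg\pi\leq s-2\Big\}.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $y,y'\in\R^N_{\geq0}$ have the zero sets $Z$ and $Z'$, and suppose that $y-y'$ is alternating. Let $\lambda\in\R^Z_{\geq0}$ and $\lambda'\in\R^{Z'}_{\geq0}$. Then $\lambda-\lambda'$ is weakly alternating, and $V\lambda=V\lambda'$ implies $\lambda=\lambda'$.
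\end{lemma}

\begin{proof}
For every $i$ we have $(\lambda_i-\lambda_i')(y_i'-y_i)=\lambda_iy_i'+\lambda_i'y_i\geq0$, which gives the first claim. By \eqref{eq:ker}, the only weakly alternating vector in $\ker V$ is zero.
\end{proof}

By Lemma \ref{lem:sign}, this applies to any two distinct members $Z$ and $Z'$ of $\cZ$.

\begin{theorem}\label{thm:fan}
For every hyperbolic slice, $\Sigma_s(F):=\{C_Z\mid Z\in\cZ\}$ is a complete fan in $\R^{n-s}$. The map $S_Z\mapsto C_Z$ is an isomorphism from $\partial(\cL_s^\Delta(F))$ to its poset of cones.
\end{theorem}

\begin{proof}
Let $Z,Z'\in\cZ$ be distinct. By Lemma \ref{lem:unique}, every $\lambda\in\R^Z_{\geq0}$ with $V\lambda\in C_{Z'}$ is supported on $Z\cap Z'$. Hence $C_Z\cap C_{Z'}=C_{Z\cap Z'}$. If the sum of two elements of $C_Z$ lies in this intersection, then so do both summands, and thus the intersection is a face of $C_Z$. Taking $Z'=\emptyset$ shows that $C_Z$ is pointed. Taking $\lambda$ with support $Z$ shows that $C_Z\subseteq C_{Z'}$ only if $Z\subseteq Z'$.

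Next we show that the cones cover $\R^d$ when the slice is generic. If $Z\in\cZ$ is maximal, then $S_Z$ equals its relative interior. It is therefore a compact contractible manifold without boundary, that is, a point. So $|Z|=d$, and $C_Z$ is a $d$-dimensional simplicial cone.

Let $C_E$, with $E\subset Z$, be one of its facets. By Proposition \ref{prop:known}, the semi-algebraic set $S_E$ is compact, contractible and one-dimensional. So it is a tree, and at least two of its points lie outside its relative interior. By Lemma \ref{lem:sign}, one of them has a set of closed gaps $Z'\supsetneq E$ with $Z'\neq Z$. The $d$-dimensional cone $C_{Z'}$ meets $C_Z$ exactly in $C_E$, so it lies on the other side of $C_E$. Thus the boundary of the union of the maximal cones is contained in finitely many cones of codimension two, and the union is all of $\R^d$.

Now consider an arbitrary slice. The first $s$ coefficients of the polynomials with fewer than $s$ distinct roots form a set of dimension less than $s$. The polynomials with $n$ distinct real roots form an open set that has $F$ in its closure. So there are hyperbolic polynomials $F^{(k)}\to F$ whose slices are generic. Given $w\in\R^d$, choose $H^{(k)}\in\cH_s(F^{(k)})$ with $w\in C_{Z(H^{(k)})}$. The roots of the $H^{(k)}$ are bounded because $s\geq2$. After passing to a subsequence, $Z(H^{(k)})$ is constant and $H^{(k)}$ converges to some $H\in\cH_s(F)$. Then $Z(H^{(k)})\subseteq Z(H)$, and so $w\in C_{Z(H)}$.

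We have shown that the cones $C_Z$ and their faces form a complete fan. Every cone of this fan is an intersection of maximal cones. Since $\cZ$ is closed under intersections, it is itself of the form $C_Z$ with $Z\in\cZ$.
\end{proof}

The cone $C_Z$ is maximal exactly when $|Z|\geq d$. In that case $S_Z$ is a single polynomial, which we call a \textbf{vertex} of the slice. All the other cones are simplicial of dimension $|Z|$.

\begin{corollary}\label{cor:sphere}
For every hyperbolic slice, $\partial(\cL_s^\Delta(F))$ is the face poset of a combinatorial $(n-s-1)$-sphere, each cell of which is combinatorially a simplicial polytope.
\end{corollary}

\section{Shellability of the dual poset}

In this section we show that the orders used in \cite{LS} for generic slices are shellings for all slices. Two vertices are \textbf{adjacent} if they lie in a common one-dimensional stratum, that is, if their cones share a facet. By Lemma \ref{lem:sign}, adjacent vertices differ in the coefficient $H_{s+1}$.

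\begin{definition}
A total order on the vertices of $\cH_s(F)$ is \textbf{admissible} if $H$ precedes $H'$ whenever they are adjacent and $H_{s+1}<H'_{s+1}$.
\end{definition}

For example, we may sort the vertices by $H_{s+1}$ and break ties arbitrarily.

\begin{lemma}\label{lem:visible}
The vector $w=(0,\dots,0,-1)$ is not in the span of any $(d-1)$-dimensional cone of $\Sigma_s(F)$. If $H$ and $H'$ are adjacent, then the facet that $C_{Z(H')}$ shares with $C_{Z(H)}$ is visible from $w$, as a facet of $C_{Z(H')}$, if and only if $H_{s+1}<H'_{s+1}$.
\end{lemma}

\begin{proof}
Let $C_E$ be the common facet, so that $|E|=d-1$. The coefficients of $\pi_E$ define a linear form $\varphi$ on $\R^d$ with $\varphi(v_i)=(-1)^{N-i}\pi_E(i)$ and $\varphi(w)=-1$. Its kernel is the span of $C_E$, which proves the first claim.

For $i\notin E$, the sign of $\varphi(v_i)$ is $(-1)^k$, where $k$ is the number of elements of $[N]\setminus E$ larger than $i$. Suppose that $H_{s+1}<H'_{s+1}$. Then, by Lemma \ref{lem:sign}, this is also the sign of $y_i(H)-y_i(H')$. So $\varphi\geq0$ on $C_{Z(H')}$ and $\varphi\leq0$ on $C_{Z(H)}$. Hence $C_E$ is visible as a facet of $C_{Z(H')}$, but not as a facet of $C_{Z(H)}$. Exchanging $H$ and $H'$ gives the converse.
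\end{proof}

\begin{theorem}\label{thm:shell}
For every hyperbolic slice, each admissible order and its reverse are shellings of $\Sigma_s(F)$, and hence of $\partial(\cL_s^\Delta(F))$.
\end{theorem}

\begin{proof}
We may assume that $d\geq2$. Let $C_1,\dots,C_k$ be the maximal cones in an admissible order. By Lemma \ref{lem:visible}, a facet of $C_j$ is visible from $w$ exactly when the cone on its other side comes before $C_j$.

Let $G$ be any cone of the fan and let $g$ be a point in its relative interior. For small $\epsilon>0$, the point $g+\epsilon w$ is not in the span of any $(d-1)$-dimensional cone, so it lies in exactly one maximal cone. A cone $C_j\supseteq G$ contains this point if and only if no visible facet of $C_j$ contains $G$. The first maximal cone that contains $G$ has this property. Therefore each later cone that contains $G$ has a visible facet that contains $G$.

It follows that $C_j\cap(C_1\cup\dots\cup C_{j-1})$ is the union of the visible facets of $C_j$. Taking $G=\{0\}$ shows that there is such a facet when $j\geq2$. By Lemma \ref{lem:BM}, the order is a shelling. For the reverse order we replace $w$ by $-w$.
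\end{proof}

\section{Hyperbolic posets and oriented matroids}

In general, a fan need not come from an oriented matroid \cite{San}. To see that $\Sigma_s(F)$ does, we first construct a set $M\subset\R^N$ that behaves like a $d$-dimensional affine subspace. The oriented matroid will record how $M$ meets the coordinate hyperplanes.

\subsection{A substitute for an affine subspace}

\begin{proposition}\label{prop:M}
There is a set $M\subset\R^N$ such that
\begin{enumerate}
\item the difference of any two distinct points of $M$ is alternating,
\item for every $K\subseteq[N]$ with $|K|=s-1$, there is exactly one point $m^K$ in $M\cap\R^K$, and
\item for every $Z\in\cZ$, there is a nonnegative point $z^Z\in M$ with zero set $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be as in Proposition \ref{prop:TP} and let $\mathbf 1=(1,\dots,1)$. For each $Z\in\cZ$, consider the linear system
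\begin{equation}\label{eq:sys}
Bz^Z+\lambda^Z=\mathbf1,\qquad z^Z\in\R^{[N]\setminus Z},\quad\lambda^Z\in\R^Z.
\end{equation}
With the identity in place of $B$, its unique solution is a pair of indicator vectors. So we can choose $B$ such that, for all $Z\in\cZ$, it has a solution with $z^Z$ positive on $[N]\setminus Z$ and $\lambda^Z$ positive on $Z$.

We define a map $\psi:\R^d\to\R^N_{\geq0}$ as follows. If $w$ lies in a non-maximal cone $C_E$, then $\psi(w)$ is the unique $\lambda\in\R^E_{\geq0}$ with $V\lambda=w$. If $C_Z$ is maximal, then $V\lambda^Z$ lies in its interior. So each $w\in C_Z$ can be written uniquely as $tV\lambda^Z+w'$, with $t\geq0$ and $w'$ in a proper face of $C_Z$, and we put $\psi(w):=t\lambda^Z+\psi(w')$. By Theorem \ref{thm:fan}, the map $\psi$ is well defined and continuous. It satisfies $V\psi(w)=w$, and its image contains every $\lambda^Z$.

Every difference $\psi(w_1)-\psi(w_2)$ is weakly alternating. If $w_1$ and $w_2$ lie in different maximal cones, this is Lemma \ref{lem:unique}. If both lie in $C_Z$, we write $w_i=t_iV\lambda^Z+w_i'$ and may assume that $t_1\geq t_2$. Then
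\[\psi(w_1)-\psi(w_2)=\big((t_1-t_2)\lambda^Z+\psi(w_1')\big)-\psi(w_2').\]
The first term lies in $\R^Z_{\geq0}$, and the second lies in $\R^E_{\geq0}$ for some $E\in\cZ$ with $E\neq Z$. So Lemma \ref{lem:unique} applies again.

Now let $z(w):=B^{-1}(\mathbf1-\psi(w))$ and $M:=z(\R^d)$. Then (1) follows from Proposition \ref{prop:TP}, and (3) follows from \eqref{eq:sys}.

For (2), let $I=[N]\setminus K$, which has $d$ elements. The unit vectors $u$ for which $Bu$ is weakly alternating form a compact set. They are alternating, so their projections $u_I$ to $\R^I$ are nonzero, and hence bounded away from zero. Since $w_2-w_1=VB(z(w_1)-z(w_2))$, there is a constant $c>0$ with
\[\|z(w_1)_I-z(w_2)_I\|\geq c\,\|w_1-w_2\|\qquad\text{for all }w_1,w_2\in\R^d.\]
Thus $w\mapsto z(w)_I$ is a continuous injection from $\R^d$ to $\R^I$ with closed image. By invariance of domain, the image is also open. So this map takes the value zero exactly once.
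\end{proof}

\subsection{Extending the alternating oriented matroid}

Let $\cA$ be the oriented matroid of the vectors $a_i=(1,i,\dots,i^{s-2})$, $i\in[N]$. It is uniform and acyclic of rank $s-1$. Its cocircuits are $\pm Y_J$, where $|J|=s-2$ and $Y_J:=(\sgn\pi_J(i))_{i\in[N]}$.

\begin{lemma}\label{lem:ext}
There is an extension $\tilde\cA$ of $\cA$ by one element $p$ such that $(\sgn m^K,-)$ is a circuit of $\tilde\cA$ for every $K\subseteq[N]$ with $|K|=s-1$.
\end{lemma}

\begin{proof}
For a set $U\subseteq[N]$ of size $s$, let $\rho=\rho^U\in\R^U$ be a nonzero vector with $\sum_i\rho_ia_i=0$. Its signs alternate along $U$. So by Proposition \ref{prop:M}, the difference of two distinct points of $M\cap\R^U$ has the sign vector $\pm\sgn\rho$. We write $z\succ z'$ if $\sgn(z-z')=\sgn\rho$. This is a total order on $M\cap\R^U$, as it can be read off from a single coordinate.

For $|J|=s-2$ and $k\notin J$, we put
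\[\sigma(\pm Y_J):=\pm\sgn\big(m_k^{J\cup k}\,\pi_J(k)\big).\]
To see that this does not depend on $k$, let $U=J\cup\{k,l\}$ with $l\notin J\cup k$. The entries of $m^{J\cup k}-m^{J\cup l}$ at $k$ and $l$ are $m_k^{J\cup k}$ and $-m_l^{J\cup l}$. They are both zero, or they have the signs of $\pm(\rho_k,\rho_l)$. Since $\rho_k\pi_J(k)+\rho_l\pi_J(l)=0$, the choices $k$ and $l$ give the same value.

Next we check the condition in Theorem \ref{thm:LV}. A minor of rank two with three elements is obtained by restricting to a set $U$ of size $s$ and contracting a subset $L$ of size $s-3$. Its cocircuits come from the $\pm Y_{L\cup g}$ with $g\in U\setminus L$. Choose real numbers $\theta_e$, for $e\in U\setminus L$, that are ordered like the points $m^{U\setminus e}$, including ties, and let
\[b:=-\sum_{e\in U\setminus L}\theta_e\rho_ea_e.\]
Write $U\setminus L=\{e,f,g\}$. The coefficients of $\pi_{L\cup g}$ define a linear form, whose value at $b$ is
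\[-\theta_e\rho_e\pi_{L\cup g}(e)-\theta_f\rho_f\pi_{L\cup g}(f)=(\theta_f-\theta_e)\rho_e\,\pi_{L\cup g}(e).\]
The number $(\theta_f-\theta_e)\rho_e$ has the sign of $(m^{U\setminus f}-m^{U\setminus e})_e=m_e^{L\cup g\cup e}$. So the value has the sign $\sigma(Y_{L\cup g})$. Thus, on this minor, $\sigma$ is induced by adding the vector $b$.

By Theorem \ref{thm:LV}, the map $\sigma$ defines an extension $\tilde\cA$. Every set $K$ of size $s-1$ is a basis, so there is a circuit $X$ supported in $K\cup p$ with $X_p=-$. For $k\in K$, it is orthogonal to the cocircuit $(Y_{K\setminus k},\sigma(Y_{K\setminus k}))$. This gives $X_k\sgn\pi_{K\setminus k}(k)=\sigma(Y_{K\setminus k})$, that is, $X_k=\sgn m_k^K$.
\end{proof}

\begin{theorem}\label{thm:om}
Every hyperbolic poset $\cL_s(F)$ is isomorphic to the face lattice of an acyclic oriented matroid of rank $n-s+1$ on $n-1$ elements.
\end{theorem}

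\begin{proof}
We first show that the nonnegative points among the $m^K$ are exactly the points $z^Z$ with $Z$ maximal in $\cZ$. Such a $z^Z$ has at least $d$ zeros, so it is one of the $m^K$. Conversely, let $m^K\geq0$ have the zero set $I$, so that $|I|\geq d$. By Theorem \ref{thm:fan}, the vector $\sum_{i\in I}v_i$ lies in some maximal cone $C_Z$. If $m^K\neq z^Z$, then Lemma \ref{lem:unique}, applied to these two points, gives $I\subseteq Z$. But then the alternating vector $m^K-z^Z$ has at least $d$ zeros, which is impossible.

The covector $(+,\dots,+)$ of $\cA$ extends to a covector of $\tilde\cA$. For maximal $Z$, this extension is orthogonal to the circuit $(\sgn z^Z,-)$. Here $z^Z\neq0$, since $C_{[N]}=\R^d$ is not pointed. So the entry of the extension at $p$ is $+$. Hence $p$ is not a loop, and every nonzero vector of $\tilde\cA$ that is nonnegative on $[N]$ is negative at $p$. A circuit of this kind has at most $s-1$ elements besides $p$, so it is one of the circuits $(\sgn m^K,-)$.

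It follows that the nonnegative vectors of $\tilde\cA/p$ are exactly the compositions of the sign vectors $\sgn z^Z$ with $Z$ maximal. The zero sets of the nonzero ones are the intersections of maximal members of $\cZ$. By Theorem \ref{thm:fan}, these are precisely the members of $\cZ$.

Let $\cM$ be the dual of $\tilde\cA/p$. It has rank $N-(s-2)=n-s+1$, and it is acyclic because $\emptyset\in\cZ$. Sending a nonnegative covector with zero set $Z$ to $S_Z$ is the required isomorphism. The zero covector corresponds to the empty stratum.
\end{proof}

\begin{corollary}\label{cor:primal}
For every hyperbolic slice, both $\cL_s(F)$ and its dual are face lattices of shellable regular cell decompositions of the $(n-s-1)$-sphere.
\end{corollary}

\begin{proof}
The face lattice of an acyclic oriented matroid of rank $d+1$ is that of a shellable regular cell decomposition of the $(d-1)$-sphere \cite[Theorem 4.3.5]{OM}. For the dual, see Theorem \ref{thm:shell}.
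\end{proof}

\begin{remark}\label{rem:four}
If $s\leq4$, then $\tilde\cA/p$ has rank at most two. So $\cM$ is realizable and $\cL_s(F)$ is polytopal.
\end{remark}

\section{A dual poset that is not a polytope complex}

We now show that ``fan'' cannot be replaced by ``polytope complex'' in Theorem \ref{thm:fan}. In a polytope complex, every cell that is not a simplex imposes an affine dependency on the vertices. We will prescribe $25$ such cells in a way that contradicts an incidence theorem for lines in space.

Let $\Gamma$ be the set of the $42$ symbols $h_+$, $h_-$, $j$ and $j'$, where $j\in\{\pm1,\dots,\pm10\}$.

\begin{proposition}\label{prop:construct}
For each $a\in\{1,\dots,5\}$ and $b\in\{6,\dots,10\}$, let $J_{a,b}\subset\Gamma$ be a set of four symbols that contains one of $j$ and $j'$ for each $j\in\{\pm a,\pm b\}$. Then there is a hyperbolic slice with $n=1684$ and $d=37$, and an identification of $\Gamma$ with a subset of $[N]$, such that
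\begin{enumerate}
\item every member of $\cZ$ is contained in $\Gamma$,
\item each of the sets $Z_{a,b}:=\Gamma\setminus J_{a,b}$ belongs to $\cZ$, and
\item each $v_i$ with $i\in Z_{a,b}$ spans an extreme ray of $C_{Z_{a,b}}$.
\end{enumerate}
\end{proposition}

The idea is to start with even polynomials, for which symmetry closes $d+1$ gaps at the cost of only $d$ conditions. The gaps $j$ and $j'$ lie in a very tight cluster of three roots, so choosing which of them stays open causes only a tiny error. All these errors can be removed at once by interpolation. The details are given in Appendix \ref{app}.

\begin{theorem}\label{thm:counter}
There is a hyperbolic polynomial $F$ of degree $1684$ such that $\partial(\cL^\Delta_{1647}(F))$ is not isomorphic to the face poset of a polytope complex in any $\R^m$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:construct} with $J_{a,b}=\{a,-a,b,-b\}$, except that
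\begin{align*}
J_{a,10}&=\{a',-a,10,-10\}\quad\text{for }a\leq4,\\
J_{5,b}&=\{5,-5,b',-b\}\quad\text{for }b\leq9,\text{ and}\\
J_{4,9}&=\{4',-4,9,-9\}.
\end{align*}
Suppose that $\cZ$ is the face poset of a polytope complex. Every element of $\Gamma$ lies in some $Z_{a,b}$, so the vertices of the complex are indexed by $\Gamma$. The maximal cells have dimension $36$, and every cell of dimension $35$ lies in two of them. Such a complex does not fit in an affine space of dimension $36$. Therefore the space $W\subset\R^\Gamma$ of affine dependencies of the vertices has dimension at most $42-38=4$.

The cell $Z_{a,b}$ is a simplicial polytope of dimension $36$ with $38$ vertices. So these vertices satisfy a nonzero affine dependency $\mu_{a,b}\in W$. All $38$ of its coefficients are nonzero, since otherwise $37$ of the vertices would form a facet that is not a simplex.

Embed the dual space of $W$ in $\R^4$. The coordinate functions on $W$ give points $g_e$, $e\in\Gamma$, of real projective $3$-space. Extending the $\mu_{a,b}$ to linear forms on $\R^4$ gives planes $E_{a,b}$ such that
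\[g_e\in E_{a,b}\iff e\in J_{a,b}.\]
From now on, let $a\in\{1,2,3,4\}$ and $b\in\{6,7,8,9\}$. The plane $E_{a,10}$ contains $g_{-a}$ but not $g_a$, so these two points span a line $\ell_a$. Similarly, $E_{5,b}$ shows that $g_b$ and $g_{-b}$ span a line $\ell_b$. For $(a,b)\neq(4,9)$, the plane $E_{a,b}$ contains $\ell_a$ and $\ell_b$, and none of the other six lines. In particular, $\ell_a$ meets $\ell_b$. We claim that $\ell_4$ also meets $\ell_9$.

Suppose first that two of $\ell_1,\ell_2,\ell_3$, say $\ell_1$ and $\ell_2$, meet in a point $o$. Each $\ell_b$ meets both of them. If it missed $o$, then $\ell_2$ would lie in the plane $E_{1,b}$ spanned by $\ell_1$ and $\ell_b$. So all four lines $\ell_b$ contain $o$. The same argument, applied to $\ell_6$ and $\ell_7$, now shows that $\ell_4$ contains $o$. The case where two of $\ell_6,\ell_7,\ell_8$ meet is symmetric.

Otherwise both triples are pairwise skew, and the claim is the classical sixteen point theorem. Indeed, $\ell_1,\ell_2,\ell_3$ lie in one ruling of a smooth quadric, and $\ell_6,\dots,\ell_9$ lie in the other. The line $\ell_4$ meets the quadric in three distinct points, on $\ell_6$, $\ell_7$ and $\ell_8$. So it belongs to the first ruling, and it meets $\ell_9$.

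Finally, $E_{1,9}$ shows that $g_{-4}\notin\ell_9$. Hence $E_{4,9}$ contains two distinct points of $\ell_4$, namely $g_{-4}$ and a point of $\ell_9$. So it contains $g_4$, which contradicts $4\notin J_{4,9}$.
\end{proof}

In particular, this hyperbolic poset is not polytopal, and the oriented matroid in Theorem \ref{thm:om} cannot always be chosen to be realizable.

\section{Conclusion}

Every hyperbolic poset is the face lattice of an oriented matroid, its dual is a complete fan, and both the poset and its dual are shellable spheres. Of the two assertions in \cite[Conjecture 3.14]{LS}, the one about spheres is therefore true, while the one about polytope complexes is false.

We have not tried to minimize the size of the counterexample. By Remark \ref{rem:four} and Theorem \ref{thm:counter}, the answer to the following question lies between $5$ and $1647$.

\begin{question}
What is the smallest $s$ for which some $\partial(\cL_s^\Delta(F))$ is not a polytope complex?
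\end{question}

We also do not have a converse to Theorem \ref{thm:fan}.

\begin{question}
Which complete fans with rays among $v_1,\dots,v_N$ are combinatorially equivalent to the fan of a hyperbolic slice, possibly of larger degree?
\end{question}

\appendix

\section{Proof of Proposition \ref{prop:construct}}\label{app}

We write $U=T^2$, and $t_{\pm i}=\pm\sqrt i$ for $i\in[11]$. We use $U$ as a local coordinate near each $t_j$, and a prime on a function denotes its derivative with respect to $U$. Let $k=800$, let $\epsilon$ be a small parameter and let $\kappa=\epsilon^{k+3}$. Put
\begin{gather*}
\Pi:=\prod_{i=1}^{10}(U-i),\qquad R:=\prod_{i=1}^{10}\big(U-i-\tfrac12\big),\\
G_\epsilon:=\Pi^3R\,(U-11)^2\prod_{l=1}^k(U-11-l\epsilon).
\end{gather*}
The polynomial $G_\epsilon$ is monic of degree $n=1684$ in $T$.

\subsection{Locating the roots}\label{app:roots}

We describe the roots of $G_\epsilon+\kappa L$ for small $\epsilon>0$. Here $L$ ranges over a fixed bounded set of real polynomials in $T$ of degree less than $n$.

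First, there is one simple real root near each of the $20$ roots of $R$.

Second, there are three roots near $t_j$ for each $j$ with $|j|\leq10$. Write $G_\epsilon=(U-|j|)^3\beta_j$ and apply the Weierstrass preparation theorem to $(U-|j|)^3+\kappa L/\beta_j$. Up to $O(\kappa^2)$, the resulting cubic is $(U-|j|)^3$ plus $\kappa$ times the second Taylor polynomial of $L/\beta_j$. After a real translation of the variable, it has the form
\[X^3+\kappa p_jX+\kappa q_j.\]
The functions $p_j$ and $q_j$ are real analytic in $(\epsilon,L)$, and
\[q_j=(L/\beta_j)(t_j)\quad\text{and}\quad p_j=(L/\beta_j)'(t_j)\qquad\text{at }\epsilon=0.\]
The three roots are real if and only if $27q_j^2\leq-4\kappa p_j^3$. In that case, we call the two gaps between them $j$ and $j'$. Both gaps are closed if $p_j=q_j=0$. Exactly one is closed if $p_j<0$ and $q_j=\pm\sqrt{4\kappa/27}\,(-p_j)^{3/2}$, and the sign decides which one.

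Third, there are $k+2$ roots near each of $t_{\pm11}$. Let $\hat L=L/(\Pi^3R)$, regarded locally as a function of $U$, and substitute $U=11+\epsilon u$. Then
\begin{equation}\label{eq:helper}
G_\epsilon+\kappa L=\epsilon^{k+2}\,\Pi^3R\cdot\Big(u^2\prod_{l=1}^k(u-l)+\epsilon\hat L(11+\epsilon u)\Big).
\end{equation}
The last factor has a simple real zero near each of $u=1,\dots,k$, and two zeros near $u=0$. It is strictly convex near $u=0$, and it has a local minimum there, at
\begin{equation}\label{eq:min}
U=11-\frac{\hat L'(t_{\pm11})}{2\,k!}\,\epsilon^3+O(\epsilon^4).
\end{equation}
We denote the minimum value by $\epsilon e_\pm$. Then $e_\pm$ is real analytic in $(\epsilon,L)$, and $e_\pm=\hat L(t_{\pm11})$ at $\epsilon=0$. The two zeros are real if and only if $e_\pm\leq0$. In that case we call the gap between them $h_\pm$, and it is closed if and only if $e_\pm=0$.

This accounts for all $20+60+2(k+2)=n$ roots. So if $G_\epsilon+\kappa L$ is hyperbolic, then only the $42$ gaps in $\Gamma$ can be closed, and their positions in $[N]$ do not depend on $L$. Note also that if $L$ is even, then $p_j=p_{-j}$, $q_j=q_{-j}$ and $e_+=e_-$.

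\subsection{The limit $\epsilon=0$}

In this subsection we put $\epsilon=0$, so that $p_j$, $q_j$ and $e_\pm$ are linear in $L$. All the $q_j$ vanish if and only if $L=\Pi\tilde L$ for some polynomial $\tilde L$. In that case $p_j$ has the sign of $(-1)^{11-|j|}\tilde L(t_j)$, and $e_\pm$ has the sign of $\tilde L(t_{\pm11})$.

Fix an irrational number $\theta$ with $5<\theta<6$. For $a\in\{1,\dots,5\}$ and $b\in\{6,\dots,10\}$, let
\[r_{a,b}:=\frac{U-a-b+\theta}{(U-a)(U-b)}\qquad\text{and}\qquad L_{a,b}:=-\Pi^2\,(U-11)\,r_{a,b}.\]
Since $r_{a,b}=U^{-1}+\theta U^{-2}+O(U^{-3})$ at infinity, any two of the even polynomials $L_{a,b}$ differ by a polynomial of degree at most $36$ in $T$. So they lie in a common affine space
\[\cE:=L_{1,6}+\R[T]_{\leq36}.\]
At $L_{a,b}$, all the $q_j$ and both $e_\pm$ vanish, and so does $p_j$ for $|j|\notin\{a,b\}$. Both residues of $r_{a,b}$ are positive, and the derivative of $\Pi\cdot(U-11)$ at $U=i$ has the sign $(-1)^{11-i}$. Hence $p_j<0$ at $L_{a,b}$ for $|j|\in\{a,b\}$.

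\begin{lemma}\label{lem:bounded}
The polyhedron
\[P_0:=\{L\in\cE\mid q_j=0\text{ and }p_j\leq0\text{ for all }j,\text{ and }e_\pm\leq0\}\]
is bounded.
\end{lemma}

\begin{proof}
A direction in which $P_0$ is unbounded has the form $\Pi Q$, where $\deg Q\leq16$ and $(-1)^{11-|j|}Q(t_j)\leq0$ for $1\leq|j|\leq11$. So the values of $Q$ weakly alternate at the $21$ points $t_j$ with $j\neq1$. Hence $Q=0$.
\end{proof}

We fix a closed ball $\cB\subset\cE$ that contains $P_0$ in its interior. As the bounded set in Subsection \ref{app:roots}, we take a neighbourhood of $\cB$ among the polynomials of degree less than $n$.

\subsection{Closing all gaps but one}

Fix $(a,b)$. We introduce parameters $\tau=(\tau_j)$, where $|j|\in\{a,b\}$, and consider the following $37$ equations for $L\in\cE$:
\begin{equation}\label{eq:ift}
\begin{aligned}
p_j=q_j&=0&&\text{for }|j|\notin\{a,b\},\\
q_j&=\tau_j(-p_j)^{3/2}&&\text{for }|j|\in\{a,b\},\\
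e_-&=0.
\end{aligned}
\end{equation}
For $\epsilon=0$ and $\tau=0$, they say that $L$ vanishes twice at $16$ points and once at $5$ further points. This is a nonsingular Hermite interpolation problem on $\cE$, and its solution is $L_{a,b}$. By the implicit function theorem, \eqref{eq:ift} has a locally unique analytic solution $L_{a,b}(\epsilon,\tau)$.

For $\tau=0$ this solution is even. Indeed, on the $19$-dimensional space of even elements of $\cE$, the system reduces to $e_-=0$ and the $18$ equations with $j<0$. At $\epsilon=0$ they form a nonsingular Hermite problem in the variable $U$. So there is an even solution for small $\epsilon$, and by uniqueness it is $L_{a,b}(\epsilon,0)$. It follows that $e_+$ vanishes at $L_{a,b}(\epsilon,0)$, and hence that $e_+=O(\|\tau\|)$ at $L_{a,b}(\epsilon,\tau)$.

Now take $\tau_j=\pm\sqrt{4\kappa/27}$, with the signs chosen so that the gaps in $J_{a,b}$ stay open, and call the solution $L^*_{a,b}$. Then $L^*_{a,b}=L_{a,b}+O(\epsilon)$, and the value $e_{a,b}$ of $e_+$ at $L^*_{a,b}$ satisfies
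\[e_{a,b}=O(\epsilon^{400}).\]
The polynomial $G_\epsilon+\kappa L^*_{a,b}$ has $60$ real roots near the $t_j$ with $|j|\leq10$, counted with multiplicity, and a double root near $t_{-11}$. Among these roots, the closed gaps are exactly those in $Z_{a,b}\setminus\{h_+\}$. Let $D_{a,b}$ be the monic polynomial of degree $62$ with these roots.

\subsection{Closing the last gap}

Let $\xi_{a,b}$ be the point near $t_{11}$ at which the minimum \eqref{eq:min} is attained for $L^*_{a,b}$. The number $\hat L'_{a,b}(t_{11})$ is a fixed nonzero multiple of
\[r_{a,b}(t_{11})=\frac{11-a-b+\theta}{(11-a)(11-b)}.\]
Since $\theta$ is irrational, this number determines $(11-a)(11-b)$ and $a+b$, and hence the pair $(a,b)$. So by \eqref{eq:min}, any two of the $25$ points $\xi_{a,b}$ are at distance at least $c\epsilon^3$, for some constant $c>0$.

Let $D$ be the product of the $25$ polynomials $D_{a,b}$. It has degree $1550$ and bounded coefficients, and it is bounded away from zero near $t_{11}$. Let $Q$ be the polynomial of degree at most $49$ that has the same value and first derivative as $-e_{a,b}\Pi^3R/D$ at $\xi_{a,b}$, for every pair $(a,b)$. These data are $O(\epsilon^{400})$. Newton's interpolation formula uses divided differences of order at most $49$, so the coefficients of $Q$ are $O(\epsilon^{400-3\cdot49})$. Thus $DQ$ has degree less than $n$ and tends to zero with $\epsilon$. We define
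\[H_{a,b}:=G_\epsilon+\kappa\,(DQ+L^*_{a,b}).\]

\begin{proof}[Proof of Proposition \ref{prop:construct}]
Let $\epsilon>0$ be sufficiently small. The polynomial $H_{a,b}$ is divisible by $D_{a,b}$. By \eqref{eq:helper}, the polynomial $G_\epsilon+\kappa(L^*_{a,b}-e_{a,b}\Pi^3R)$ has a double root at $\xi_{a,b}$, and by the choice of $Q$, so does $H_{a,b}$. By Subsection \ref{app:roots}, all its other roots are real and simple. So $H_{a,b}$ is hyperbolic and $Z(H_{a,b})=Z_{a,b}$. Any two of the $H_{a,b}$ differ by a polynomial of degree at most $36$. Hence they all lie in $\cH_s(F)$, where $F=H_{1,6}$ and $s=n-37$. This proves (2).

The slice consists of the hyperbolic polynomials $G_\epsilon+\kappa(DQ+L)$ with $L\in\cE$. Suppose that, for a sequence $\epsilon\to0$, it contained a polynomial with $L$ on the boundary of $\cB$. Passing to the limit in $27q_j^2\leq-4\kappa p_j^3$, $p_j\leq0$ and $e_\pm\leq0$, we would get a point of $P_0$ on the boundary of $\cB$, which is impossible. The slice is connected by Proposition \ref{prop:known}, and $L^*_{1,6}\in\cB$. So $L\in\cB$ for every polynomial in the slice, and (1) follows from Subsection \ref{app:roots}.

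For (3), let $J=[N]\setminus Z_{a,b}$, which has $s-2$ elements. The $d+1$ vectors $v_i$ with $i\in Z_{a,b}$ satisfy a unique linear relation up to scaling. By \eqref{eq:ker}, its coefficients have the signs of the numbers $\pi_J(i)$. Choose $j\in[10]\setminus\{a,b\}$. The two gaps of the triple root of $H_{a,b}$ near $t_j$ have the same sign, and so do the two gaps of the triple root near $t_{-j}$. Between these triple roots, $H_{a,b}$ has equally many distinct positive and negative roots, and hence an odd number of open gaps. So the relation has at least two positive and at least two negative coefficients. Therefore none of the vectors is a nonnegative combination of the others.
\end{proof}

\end{document}
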